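\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mass}{\mathfrak m}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{The Yamabe problem on stratified spaces:\\ the case of equality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akutagawa, Carron and Mazzeo proved that the Yamabe functional of a compact singular space has a minimizer if
the Yamabe invariant is strictly less than the local Yamabe invariant. We extend this theorem to the case of
equality. We define a local mass on any such space and show that, unless this mass vanishes, a minimizer exists
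if and only if the sharp Sobolev inequality admits no $L^1$ remainder term. The condition on the mass cannot be
dropped. In the second half of the paper we compute the mass at conical points of stratified spaces and answer
the rigidity question of those authors in the negative. There are conic spaces in every dimension $n\ge3$, and
orbifolds in every even dimension $n\ge4$, which are not conformal to cylinders, but on which the two
invariants are equal and a minimizer exists.
\end{abstract}

\section*{Introduction}
Let $(M,g)$ be a compact singular space of dimension $n\ge3$ with smooth locus $\Omega$. The Yamabe problem asks
for a minimizer of
\[
Q_g(u)=\frac{E(u)}{\|u\|_p^2},\qquad E(u)=\int_\Omega\big(|du|^2+c_n\scal_g u^2\big)\,dV_g,
\]
where $p=\frac{2n}{n-2}$ and $c_n=\frac{n-2}{4(n-1)}$. A positive minimizer $u$ gives a metric $u^{4/(n-2)}g$ of
constant scalar curvature on $\Omega$. The infimum $Y=Y(M,[g])$ is never larger than the local Yamabe invariant
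$Y_\ell$, which is obtained by testing only on arbitrarily small balls. The main theorem of Akutagawa, Carron and
Mazzeo \cite{ACM} states that, under a few structural hypotheses, a minimizer exists if $Y<Y_\ell$. It
generalizes a theorem of Akutagawa and Botvinnik \cite{AB}, and was extended to Dirichlet spaces in \cite{ACM2}.

On a closed manifold, equality holds only for the round sphere, by the work of Aubin and Schoen; see \cite{S}.
On singular spaces it holds more often. Viaclovsky \cite{V} found orbifolds, and Akutagawa and Mondello \cite{AM}
found edge-cone spheres, with $Y=Y_\ell$ and no minimizer. On the positive side, Mondello \cite{Mo} computed
$Y_\ell$ for Einstein links, Freguglia and Malchiodi \cite{FM} verified the strict inequality for generic conic
metrics with stable Einstein links, and Freguglia, Malchiodi and Malizia \cite{FMM} found solutions by a min-max
argument on four-manifolds with at least two $\mathbb Z_2$-points. As far as we know, minimizers with $Y=Y_\ell$
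have been found only on the model spaces themselves, such as cylinders and singular spheres. It is asked in
\cite{ACM} whether this reflects a rigidity phenomenon.

Our existence theorem is stated in terms of two invariants of a space with $Y>0$. The first is the least
constant $\beta$, of either sign, for which
\[
Y_\ell\|u\|_p^2\le E(u)+\beta\|u\|_1^2\qquad\text{for all }u .
\]
The hypothesis $Y<Y_\ell$ is the same as $\beta>0$. The second is a local mass $\mass\le\beta$, which compares
the Green operator with the constant $Y_\ell^{-1}$ on sources supported in arbitrarily small balls. We prove in
Theorem~\ref{main} that
\begin{center}
\emph{if $\mass\neq0$, then $Q_g$ has a minimizer if and only if $\beta\ge0$.}
\end{center}
Nothing is assumed about the structure of the singular set. If $Y_\ell$ is less than the invariant $Y_n$ of the
round sphere, the condition $\beta\ge 0$ can be replaced by a geometric one: $g$ is a limit of compactly supported
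perturbations which satisfy the strict inequality. In this case a minimizer with $\mass<\beta=0$ also survives, as
a local minimizer, under all small perturbations of this kind, including those for which no global minimizer exists.

This point of view comes from the study of second best Sobolev constants and critical potentials on smooth
manifolds, due to Hebey and Vaugon \cite{HV}, Djadli and Druet \cite{DD}, and Druet \cite{D}; the $L^1$
remainder was studied in \cite{DHV}. The mass plays a related role in the compactness theorem of Ju and
Viaclovsky \cite{JV} for four-dimensional orbifolds. Those arguments use a pointwise analysis of blow-up around
explicit bubbles. On a general singular space the bubbles are not known. We use instead the duality between
$E$ and its Green operator, together with an energy estimate.

In the second part of the paper we turn to stratified spaces. At a conical point, which may lie on a stratum of
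any dimension and depth, the local mass is bounded above by a positive multiple of the constant term of the Green
function. For an isolated point with $Y_\ell<Y_n$ as its local invariant, the two are equal. We also show that
when $Y_\ell<Y_n$ the strict inequality is generic in a scale-invariant topology, with no condition on the links.
Finally we show that there is no rigidity. Theorem~\ref{examples} produces minimizers with $Y=Y_\ell$ on spaces
with one conical point in every dimension, and on orbifolds with one singular point in every even dimension.

One would like to remove the hypothesis $\mass\ne0$, but this is impossible. The compactified Eguchi--Hanson
space and the round football both have $\beta=\mass=0$, and only the second has a minimizer. We do not have a
criterion which decides this last case.

\section{The existence theorem in the case of equality}
We begin with the hypotheses and some elementary estimates, and then define $\beta$ and $\mass$. The main step
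is a coercivity estimate for concentrated functions. We deduce the existence theorem from it, and end the
section by studying perturbations of the metric.

\subsection{Almost smooth spaces}
Unless stated otherwise we assume the following.

\medskip
\noindent{\sl Hypotheses:}
\begin{enumerate}
\item[i)] $(\Omega,g)$ is a connected Riemannian manifold of dimension $n\ge3$ and finite volume, and its metric
completion $M$ is compact.
\item[ii)] $Y=Y(M,[g])>0$.
\end{enumerate}
Here, for $\mathcal U\subset M$ open and $y\in M$,
\[
Y(\mathcal U)=\inf_{C_c^\infty(\mathcal U\cap\Omega)}Q_g,\qquad Y_y=\lim_{r\to0}Y(B(y,r)),\qquad
Y_\ell=\inf_{y\in M}Y_y,
\]
and $Y=Y(M)$. We have $Y\le Y_\ell\le Y_n$, and $Y_y=Y_n$ if $y\in\Omega$.

By an \emph{ACM space} we mean a space with $\Omega$ connected and $d\mu=dV_g$ which satisfies hypotheses i)--iii)
and iv) a) or b) of \cite[\S1.1]{ACM}. These are the density of $C^1_c(\Omega)$ in $W^{1,2}(M)$, Ahlfors regularity,
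the Sobolev inequality, and an $L^s$ ($s>n/2$) or Morrey bound on $\scal_g$. Such a space satisfies i) and has
$Y_\ell>0$. If it fails ii), then $Y<Y_\ell$ and \cite{ACM} already gives a minimizer. Thus ii) is no restriction.

Put $L=-\Delta+c_n\scal_g$ and $q=\frac{2n}{n+2}$, the exponent dual to $p$. Let $H\subset L^p$ be the completion
of $C_c^\infty(\Omega)$ in the norm $E^{1/2}$. On an ACM space it is $W^{1,2}(M)$. If $u\in H$, then $|u|\in H$ and
$E(|u|)\le E(u)$. For Lipschitz functions $\phi$ and $\chi_i$ on $M$, with $\sum\chi_i^2=1$, we have
\begin{gather}
E(\phi u)=E(u,\phi^2u)+\int|d\phi|^2u^2, \label{prod}\\
E(u)=\sum_iE(\chi_iu)-\sum_i\int|d\chi_i|^2u^2,\qquad \|u\|_p^2\le\sum_i\|\chi_iu\|_p^2. \label{IMS}
\end{gather}
These are immediate for $u\in C_c^\infty(\Omega)$. Since $E\ge0$ and the volume is finite, \eqref{IMS} shows that
multiplication by a Lipschitz function is bounded on $H$, so they hold on all of $H$. It follows that
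$H\subset W^{1,2}_{\rm loc}(\Omega)$. By Rellich's theorem and the finiteness of the volume, $H$ embeds compactly in $L^2$.

The Green operator $G:L^q\to H$ is defined by $E(Gf,u)=\langle f,u\rangle:=\int fu$ for all $u\in H$. Equivalently,
$Gf$ is the unique function which realizes
\begin{equation}\label{dual}
\langle Gf,f\rangle=\max_{u\in H}\big(2\langle f,u\rangle-E(u)\big).
\end{equation}
Hence $Gf\ge0$ if $f\ge0$. In that case $\|Gf\|_1=\int fh$, where $h:=G1$.

By a \emph{cutoff} we mean a function $\phi=\zeta^{(n+2)/2}$ with $\zeta:M\to[0,1]$ Lipschitz.

\begin{lem}\label{cut}
Let $\phi$ be a cutoff and $\e>0$. Then, for $u\in H$ and $f\in L^q$,
\begin{gather}
\int(|d\phi|^2+\phi^2)u^2\le\e\|\phi u\|_p^2+C_\e\|u\|_1^2, \label{interp}\\
\|\phi\,Gf\|_p\le C\big(\|\phi f\|_q+\|Gf\|_1\big). \label{cacc}
\end{gather}
The constant $C$ depends only on $n$, $Y$ and $\sup|d\zeta|$.
\end{lem}
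\begin{proof}
We have $|d\phi|^2+\phi^2\le C\zeta^n$, and by H\"older's inequality
\[
\int\zeta^nu^2=\int|\phi u|^{\frac{2n}{n+2}}|u|^{\frac4{n+2}}\le\|\phi u\|_p^{\frac{2n}{n+2}}\|u\|_1^{\frac4{n+2}}.
\]
Young's inequality gives \eqref{interp}. For $v=Gf$, \eqref{prod} gives
$Y\|\phi v\|_p^2\le\|\phi f\|_q\|\phi v\|_p+\int|d\phi|^2v^2$. Now apply \eqref{interp} with $\e=Y/2$.
\end{proof}

\subsection{The remainder constant and the local mass}
Write $D(u)=E(u)-Y_\ell\|u\|_p^2$ for the deficit in the sharp Sobolev inequality.

\begin{defi}
The remainder constant of $(M,g)$ is
\[
\beta=\sup\big\{-D(u)/\|u\|_1^2:\ 0\ne u\in C_c^\infty(\Omega)\big\}\in(-\infty,\infty].
\]
The local mass at $y\in M$ is
\[
\mass(y)=\lim_{r\to0}\ \sup_f\ \frac{\langle Gf,f\rangle-Y_\ell^{-1}\|f\|_q^2}{\|Gf\|_1^2}\in[-\infty,\infty],
\]
where $f$ ranges over nonzero, nonnegative functions in $L^q$ supported in $B(y,r)$. The local mass of
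$(M,g)$ is $\mass=\max_{y\in M}\mass(y)$.
\end{defi}

The maximum exists because $\mass(y)$ is upper semicontinuous. The definition of $\beta$ does not require ii), and
$\beta>0$ if and only if $Y<Y_\ell$. The signs of $\beta$ and $\mass$ are unchanged by a conformal factor which is
bounded between positive constants, since the numerators are conformally invariant and the denominators change by
bounded factors.

\begin{lem}\label{massbasic}
We have $\mass\le\beta$. If $Y_y>Y_\ell$, then $\mass(y)=-\infty$.
\end{lem}
\begin{proof}
For $v=Gf$,
\begin{equation}\label{square}
\begin{split}
\langle Gf,f\rangle=2\langle f,v\rangle-E(v)&\le2\|f\|_q\|v\|_p-Y_\ell\|v\|_p^2-D(v)\\
&\le Y_\ell^{-1}\|f\|_q^2-D(v),
\end{split}
\end{equation}
which proves the first claim. For the second, choose $r$ and $Y'$ with $Y(B(y,r))>Y'>Y_\ell$, and a cutoff $\phi$
supported in $B(y,r)$ and equal to $1$ near $y$. If $\phi=1$ on $\supp f$, then by \eqref{prod} and \eqref{interp},
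\[
\langle Gf,f\rangle=2\langle f,\phi v\rangle-E(\phi v)+\int|d\phi|^2v^2\le\frac{\|f\|_q^2}{Y'}+C\|v\|_1^2 .
\]
Since $\|v\|_1\le\|h\|_{L^p(\supp f)}\|f\|_q=o(\|f\|_q)$ as $\supp f$ shrinks to $y$, the claim follows.
\end{proof}

\subsection{Coercivity for concentrated functions}
The local mass involves only sources of small support, whereas a concentrating sequence of test functions has
tails on all of $M$. The next result shows that these tails do no harm.

\begin{prop}\label{barrier}
Suppose that $Y=Y_\ell$ and $\mass<0$. Then there are $c,\delta>0$ such that
\[
D(u)\ge c\|u\|_1^2\quad\text{for all $u\in H$ with }\|u\|_1\le\delta\|u\|_p .
\]
\end{prop}
\begin{proof}
If not, there are $u_j\ge0$ with $\|u_j\|_p=1$, $\|u_j\|_1\to0$ and $0\le D(u_j)=o(\|u_j\|_1^2)$. By interpolation,
$\|u_j\|_2\to0$. Pass to a subsequence such that $u_j^p\,dV_g$ converges to a probability measure $\mu$ on $M$.

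As in Lions' principle \cite{Li}, $\mu$ is a point mass. Indeed, if $\chi_1^2+\chi_2^2=1$, then \eqref{IMS} and
$E(u_j)\to Y$ give $\sum_i(\int|\chi_i|^p\,d\mu)^{2/p}\le1$. Letting $\chi_1$ decrease to the characteristic function of a
closed set $F$, we get $\mu(F)^{2/p}+(1-\mu(F))^{2/p}\le1$. Thus $\mu(F)\in\{0,1\}$, and $\mu=\delta_y$ for some $y$.

Since $\mass(y)<0$, there are $r,c_0>0$ such that
\begin{equation}\label{localgain}
\langle Gf,f\rangle\le Y^{-1}\|f\|_q^2-c_0\|Gf\|_1^2\quad\text{if } f\ge0,\ \supp f\subset B(y,r).
\end{equation}
Fix a cutoff $\phi$ which vanishes near $y$ and equals $1$ outside $B(y,r/2)$. Dropping the index $j$, set
\[
f=Y(1-\phi^p)u^{p-1},\qquad v=Gf,\qquad w=u-v,\qquad \tau=\|\phi u\|_p^p .
\]
Then $\tau\to0$, $\|f\|_q\le Y$ and $\langle f,u\rangle=Y(1-\tau)$. Expanding
$E(w)=E(u)-2\langle f,u\rangle+\langle Gf,f\rangle$ and using \eqref{localgain}, we obtain
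\begin{equation}\label{key}
E(w)+c_0\|v\|_1^2\le D(u)+2Y\tau .
\end{equation}

It remains to absorb $\tau$. By \eqref{cacc},
\[
\|\phi u\|_p\le\|w\|_p+\|\phi v\|_p\le C\big(E(w)^{1/2}+\|v\|_1+\|\phi f\|_q\big),
\]
while H\"older's inequality gives
\[
\|\phi f\|_q\le Y\|\phi u\|_p\|u\|_{L^p(\supp\phi)}^{p-2}=o(\|\phi u\|_p).
\]
Hence $\tau^{2/p}\le C(E(w)+\|v\|_1^2)$ for large $j$. Since $p>2$, it follows that $\tau=o(E(w)+\|v\|_1^2)$.
Now \eqref{key} yields
\[
\|u\|_1^2\le 2\|w\|_1^2+2\|v\|_1^2\le C\big(E(w)+\|v\|_1^2\big)\le C'D(u),
\]
which is a contradiction.
\end{proof}

\subsection{Existence of the minimizer}
For $\delta>0$ let $\lambda_\delta=\inf\{E(u):u\in H,\ \|u\|_p=1,\ \|u\|_1\ge\delta\}$. The following lemma is a variant
of the argument in \cite[\S3.1]{ACM2}.

\begin{lem}\label{attain}
There is $\kappa>0$, depending only on $n$, $\delta$ and the volume, such that if $\lambda_\delta\le(1+\kappa)Y$, then every
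minimizing sequence for $\lambda_\delta$ has a subsequence which converges in $H$.
\end{lem}
\begin{proof}
Let $u_j\rightharpoonup u$ in $H$, with convergence in $L^1$ and almost everywhere. Then $\|u\|_1\ge\delta$, so
$\theta=\|u\|_p^p$ lies in $[\theta_0,1]$, where $\theta_0>0$ depends only on $n$, $\delta$ and the volume. Moreover
$u/\|u\|_p$ is admissible for $\lambda_\delta$. By the Brezis--Lieb lemma \cite{BL}, $\|u_j-u\|_p^p\to1-\theta$, so
\[
\lambda_\delta=E(u)+\lim E(u_j-u)\ge\lambda_\delta\theta^{2/p}+Y(1-\theta)^{2/p}.
\]
On $[\theta_0,1)$ the function $(1-\theta)^{2/p}/(1-\theta^{2/p})$ is bounded below by a constant greater than $1$.
For small $\kappa$ this forces $\theta=1$, and then $E(u_j-u)\to0$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $(M,g)$ satisfy i) and ii).
\begin{itemize}
\item[a)] If $\beta>0$, or if $\beta=0$ and $\mass\ne0$, then $Q_g$ attains its minimum on $H$, and the set of minimizers
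with $\|u\|_p=1$ is compact.
\item[b)] If $\beta<0$, then $Q_g$ has no minimizer.
\end{itemize}
In particular, when $\mass\neq0$ a minimizer exists if and only if $\beta\ge0$. Up to sign, each normalized minimizer
is a smooth positive solution of $Lu=Yu^{p-1}$ on $\Omega$. On an ACM space it satisfies $0<\inf u\le\sup u<\infty$.
\end{thm}
\begin{proof}
The case $\beta>0$ is that of \cite{ACM}, and we recall the argument. Take $Y<Y'<Y_\ell$ and cover $M$ by finitely many
balls with $Y(B_i)\ge Y'$. By \eqref{IMS}, $Y'\|u\|_p^2\le E(u)+C\|u\|_2^2$. Hence normalized almost minimizers are
bounded away from $0$ in $L^2$, and by interpolation in $L^1$. Lemma~\ref{attain} applies.

Suppose that $\beta=0$ and $\mass\ne0$. Then $Y=Y_\ell$, and $\mass<0$ by Lemma~\ref{massbasic}. By the definition of
$\beta$ there are $u_j$ with $\|u_j\|_p=1$ and $D(u_j)\le j^{-1}\|u_j\|_1^2$. Proposition~\ref{barrier} shows that
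$\|u_j\|_1>\delta$ for large $j$, and that the same holds for every normalized minimizer. Thus $\lambda_\delta=Y$, and
Lemma~\ref{attain} gives both existence and compactness.

If $\beta<0$, then $Y=Y_\ell$ and $D(u)\ge|\beta|\,\|u\|_1^2>0$ for every nonzero $u\in H$. This proves b).

If $u$ is a minimizer then so is $|u|$, which is smooth and positive on $\Omega$ by \cite{BK} and the strong maximum
principle. On an ACM space, a nonnegative solution in $W^{1,2}$ lies in every $L^s$, $s<\infty$, by
\cite[\S4.1]{ACM2}. The upper and lower bounds then follow from \cite[\S\S1.3, 1.5]{ACM}. These regularity arguments
use only the equation, and not the inequality $Y<Y_\ell$.
\end{proof}

\begin{rem}\label{potential}
Let $W\in C_c^\infty(\Omega)$, set $E_W(u)=E(u)-\int Wu^2$, and let $Y_W$ be the infimum of $E_W(u)/\|u\|_p^2$. The local
invariants of $E_W$ and $E$ are the same. The proof of the case $\beta>0$ therefore shows that $Y_W$ is attained by a
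positive function if $0<Y_W<Y_\ell$.
\end{rem}

\subsection{Perturbations of the metric}
Assume now that $Y_\ell<Y_n$. A \emph{perturbation} of $g$ is a metric $g'$ which equals $g$ outside a compact set
$K\subset\Omega$. It has the same value of $Y_\ell$. After a conformal change we may always assume that $dV_{g'}=dV_g$.
A sequence of perturbations converges to $g$ if it does so in $C^\infty$ with a fixed $K$.

\begin{lem}\label{stable}
Suppose that $Y=Y_\ell<Y_n$, and fix $K$ and $\e>0$. If $g'$ is sufficiently $C^2$-close to $g$, then its deficit $D'$
satisfies $|D'(u)-D(u)|\le\e\,(D(u)+\|u\|_1^2)$ for all $u\in H$.
\end{lem}
\begin{proof}
It suffices to show that $\|u\|^2_{W^{1,2}(K)}\le C(D(u)+\|u\|_1^2)$. Let $\phi$ be a cutoff with compact support in $\Omega$
which equals $1$ near $K$. Apply \eqref{IMS} with $\chi_1=\phi/2$. Since $D\ge0$,
\[
D(\phi u)\le4D(u)+C\int|d\phi|^2u^2 .
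\]
Aubin's inequality \cite{Au2} states that for every $Y'<Y_n$ we have $Y'\|w\|_p^2\le\|dw\|_2^2+C\|w\|_2^2$ for all $w$
supported in $\supp\phi$. Taking $Y'>Y_\ell$ gives
\[
D(\phi u)\ge c\big(\|d(\phi u)\|_2^2+\|\phi u\|_p^2\big)-C\|\phi u\|_2^2 .
\]
Combine these two inequalities with \eqref{interp}.
\end{proof}

We also need the familiar fact that rapid oscillations of the metric lower the energy.

\begin{lem}\label{wiggle}
Let $\mathcal U'\Subset\mathcal U\Subset\Omega$ be small coordinate balls. There are trace-free symmetric endomorphisms
$a_j$, $j\ge1$, compactly supported in $\mathcal U$, such that the metrics $g_{j,s}=g(e^{sa_j}\cdot,\cdot)$, $|s|\le1$, satisfy
\[
E_{g_{j,s}}(u)+E_{g_{j,-s}}(u)-2E_g(u)\le-cs^2j^2\int_{\mathcal U'}u^2+(Cs^2j+C_js^4)\|u\|^2_{W^{1,2}(\mathcal U)} .
\]
The constants depend only on the two balls and on bounds for the coefficients of $g$ in the chart.
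\end{lem}
\begin{proof}
Let $a_j=\zeta\cos(jx^1)\,a$, where $\zeta\in C_c^\infty(\mathcal U)$ equals $1$ on $\mathcal U'$, and $a$ is smooth, symmetric and
trace-free, with $|a|=1$ and $a(\nabla x^1)=0$. Such an $a$ exists because $n\ge3$. The volume form of $g_{j,s}$ does not
depend on $s$. By the second variation formula for the scalar curvature (see \cite[Ch.~4]{Be}),
\[
\partial_s^2\big|_{s=0}\scal_{g_{j,s}}=-\tfrac12|\nabla a_j|^2+|\operatorname{div}a_j|^2+\operatorname{div}(a_j*\nabla a_j)+\mathrm{Rm}*a_j*a_j .
\]
Here $\operatorname{div}a_j=O(1)$ and $|\nabla a_j|^2=\frac12j^2\zeta^2|dx^1|^2(1-\cos2jx^1)+O(j)$. Multiply by $u^2$, and
integrate by parts once in the divergence term and once in the term containing $\cos 2jx^1$. The second derivative
of $\int|du|^2$ is $O(\|u\|^2_{W^{1,2}(\mathcal U)})$. So the second derivative of $E_{g_{j,s}}(u)$ at $s=0$ is at most
$-cj^2\int_{\mathcal U'}u^2+Cj\|u\|^2_{W^{1,2}(\mathcal U)}$, and Taylor's formula concludes the proof.
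\end{proof}

\begin{thm}\label{closure}
Let $(M,g)$ satisfy i), ii) and $Y_\ell<Y_n$, and let $K\subset\Omega$ be compact.
\begin{itemize}
\item[a)] If $\beta(g)<0$, then $\beta(g')<0$ for all perturbations $g'$ supported in $K$ and $C^2$-close to $g$.
\item[b)] If $\beta(g)=0$ and $\mass\ne0$, then for all such $g'$ the functional $Q_{g'}$ has a positive local minimizer.
In particular $g'$ is conformal to a metric of constant scalar curvature.
\item[c)] If $\mass\ne0$, then $Q_g$ has a minimizer if and only if $g$ is a limit of perturbations $g_j$ with
$Y(M,[g_j])<Y_\ell$.
\end{itemize}
\end{thm}
\begin{proof}
Part a) follows at once from Lemma~\ref{stable}.

For b), take $c,\delta$ from Proposition~\ref{barrier}, and let $u_0$ be a normalized minimizer of $Q_g$, so that
$\|u_0\|_1>\delta$. Let $\e$ in Lemma~\ref{stable} be small. Then $Y(M,[g'])\ge Y_\ell-C\e$, and $D'(u_0)\le C\e$ gives
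$\lambda_\delta(g')\le Y_\ell+C\e$. By Lemma~\ref{attain}, $\lambda_\delta(g')$ is attained by some $u\ge0$. On the set where
$\|u\|_p=1$ and $\|u\|_1=\delta$ we have $D'\ge c\delta^2/2>C\e$. Therefore $\|u\|_1>\delta$, and $u$ is an unconstrained local
minimizer. It is positive as in Theorem~\ref{main}.

In c) we may assume that $Y=Y_\ell$. If $g$ is such a limit, then $\beta\ge0$ by a), and Theorem~\ref{main} applies.
Conversely, let $u>0$ be a minimizer. Fix $j$ so large that the right side in Lemma~\ref{wiggle} is negative for all small
$s\neq0$. Then one of the two metrics $g_{j,\pm s}$ has Yamabe invariant less than $Q_g(u)=Y_\ell$.
\end{proof}

\section{The mass on stratified spaces}
We now compute the local mass at conical points, which turns the hypothesis of Theorem~\ref{main} into a condition on a
linear equation. We then discuss the case of zero mass, and show that the strict inequality is generic.

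\subsection{Conical points}
Let $(Z,k)$ be a compact connected stratified space of dimension $n-1$ with an iterated edge metric, as in
\cite[\S2.1]{ACM}, with connected links and without boundary. Consider on $C=(0,\infty)\times Z$ a metric
\begin{equation}\label{cone}
g_C=\varphi^{\frac4{n-2}}(dr^2+r^2k),\qquad \scal_{g_C}=0,
\end{equation}
where $\varphi$ is a function on $Z$, smooth on the regular part and bounded between positive constants.

\begin{defi}
A point $o\in M$ is conical if it has a neighbourhood isometric to a neighbourhood $B_R=\{r<R\}$ of the vertex of
such a cone.
\end{defi}

Since $Z$ may be a suspension, $o$ may lie on a stratum of positive dimension. The definition covers, up to a conformal
change, every cylindrical end $dt^2+k$ with smooth link for which the lowest eigenvalue $\nu^2$ of
\[
P_k=-\Delta_k+c_n\scal_k
\]
is positive. Indeed, if $\varphi>0$ is the ground state, then $(e^{-\nu t}\varphi)^{4/(n-2)}(dt^2+k)$ is scalar-flat. It has the
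form \eqref{cone} after $k$ is rescaled; compare \cite[\S2.3]{ACM}.

By scaling, $Y(C)=Y_o$. Let $G_C$ be the Green operator of $C$. The cone is Ahlfors regular and satisfies the
Poincar\'e inequality, so the De Giorgi--Nash--Moser estimates hold on it; see \cite{ACM2,ACM3}. Thus nonnegative harmonic
functions satisfy the Harnack inequality, and there is $\alpha>0$ such that finite energy solutions satisfy
\begin{equation}\label{DG}
\|w\|_{C^\alpha(B_{R/2})}\le C\big(\|w\|_{L^1(B_R)}+\|\Delta w\|_{L^\infty(B_R)}\big).
\end{equation}
In particular $h=G1$ is H\"older continuous near $o$. If $0\le W\le1$ is a nonzero function supported away from $o$, then
$h\ge GW$, and $GW(o)>0$ by the Harnack inequality. So $h(o)>0$.

\begin{prop}\label{massformula}
At a conical point $o$ there is a constant $A(o)$ such that, for all $f\ge0$ in $L^q$ supported in $B_{R/2}$,
\begin{equation}\label{A}
\big|\langle(G-G_C)f,f\rangle-A(o)\|f\|_1^2\big|\le C\|f\|_1\int r^\alpha f .
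\end{equation}
We have $\mass(o)\le A(o)/h(o)^2$. Equality holds if $Y_o=Y_\ell$ and $Y(C)$ is attained. The invariant $Y(C)$ is attained
if $Z$ is smooth and $Y_o<Y_n$.
\end{prop}

Thus $A(o)$ is the constant term in the expansion at $o$ of the Green function with pole at $o$. At a smooth point it is
the quantity used by Schoen \cite{S}.

\begin{proof}
Let $\int f=1$. The function $w_f=(G-G_C)f$ is harmonic in $B_R$. Its $L^1(B_R)$ norm is at most
$\int f\,(h+G_C1_{B_R})\le C$, so $w_f$ is uniformly bounded in $C^\alpha(B_{R/2})$ by \eqref{DG}. If $f'$ is another such
density, then $\langle w_f,f'\rangle=\langle w_{f'},f\rangle$, and hence
\[
|w_f(o)-w_{f'}(o)|\le C\int r^\alpha(f+f').
\]
So $w_f(o)$ has a limit $A(o)$ as $\int r^\alpha f\to0$, and \eqref{A} follows. In the same limit $\|Gf\|_1\to h(o)$. Since
$\langle G_Cf,f\rangle\le Y_o^{-1}\|f\|_q^2\le Y_\ell^{-1}\|f\|_q^2$, we obtain the upper bound for $\mass(o)$.

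Suppose that $Y_o=Y_\ell$, and that $U\ge0$ is a minimizer on $C$ with $\|U\|_p=1$. It is locally bounded, by the Moser
iteration of \cite[\S4.1]{ACM2}. The inversion $r\mapsto1/r$ is conformal, so $r^{2-n}U(1/r,\cdot)$ is also a minimizer.
Hence $U\le C(1+r)^{2-n}$. Fix $\rho<R/2$ and put
\[
U_\e=\e^{\frac{2-n}2}U(r/\e,\cdot),\qquad f_\e=U_\e^{p-1}1_{B_\rho}.
\]
Then $\|f_\e\|_q\le1$, $\|f_\e\|_1\ge c\,\e^{(n-2)/2}$ and $\int r^\alpha f_\e=o(\|f_\e\|_1)$. Testing \eqref{dual} on $C$ with
$U_\e/Y_\ell$ gives
\[
\langle G_Cf_\e,f_\e\rangle\ge Y_\ell^{-1}\Big(1-2\int_{r>\rho}U_\e^p\Big)\ge Y_\ell^{-1}-C\e^n
=Y_\ell^{-1}-o(\|f_\e\|_1^2).
\]
With \eqref{A} this gives $\mass(o)\ge A(o)/h(o)^2$.

The last statement is well known, cf.\ \cite{AB}. On the cylinder $\RR\times Z$ the energy is equivalent to the squared
$W^{1,2}$ norm. Summing the Sobolev inequalities on unit slabs shows that, after translations, a normalized minimizing sequence
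keeps a definite part of its $L^p$ norm in a fixed slab. If its weak limit were zero, then \eqref{IMS} and Aubin's inequality
would give $\liminf E>Y_o$, because $Y_o<Y_n$. So the limit is nonzero, and it is a minimizer by the Brezis--Lieb lemma.
\end{proof}

\subsection{Existence of Yamabe metrics}
Combining Lemma~\ref{massbasic} and Proposition~\ref{massformula} with Theorems~\ref{main} and \ref{closure}, we obtain the following.

\begin{cor}
Let $(M,g)$ satisfy i), ii) and $Y_\ell<Y_n$, and suppose that every point of $\Sigma=\{y:Y_y=Y_\ell\}$ is conical.
\begin{itemize}
\item[a)] If $A(o)>0$ at some $o\in\Sigma$ whose cone has a minimizer, then $Y<Y_\ell$ and $Q_g$ has a minimizer.
\item[b)] If $A(o)<0$ at every $o\in\Sigma$, then $Q_g$ has a minimizer if and only if $\beta\ge0$, or equivalently, if and only
if $g$ is a limit of perturbations with $Y<Y_\ell$.
\end{itemize}
If the singular points are isolated, one of these cases applies unless $\max_\Sigma A=0$.
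\end{cor}

When the mass vanishes, $\beta$ does not determine whether there is a minimizer. The round football $S^n/\Gamma$ has $Y=Y_\ell$
and a noncompact set of minimizers. By Theorem~\ref{main}, it has $\beta=\mass=0$.

On the other hand, Viaclovsky \cite[Theorem 1.3]{V} proved that the orbifold compactification of the Eguchi--Hanson
space has $Y=Y_\ell=Y_4/\sqrt2$ and no minimizer. This space is scalar-flat and asymptotic to $\RR^4/\{\pm1\}$ with error
$O(r^{-4})$. Extend $r$ to a smooth positive function, and test the ALE metric with $u_R=R/(R^2+r^2)$, which is extremal on
$\RR^4/\{\pm1\}$. Comparison with the flat integrals gives $D(u_R)=O(R^{-4}\log R)$, whereas $u_R\ge c/R$ on a fixed compact
set. Hence $\beta=0$, and then $\mass=0$ by Theorem~\ref{main}. So the hypothesis $\mass\neq0$ in that theorem cannot be removed.

\subsection{Generic metrics}
Let $\hat g$ be a complete metric of bounded geometry on $\Omega$ which is conformal to $g$. For isolated cones and simple edges
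one may take $\hat g=r^{-2}g$ near the singular set, and such a metric always exists by \cite{MN}. The norms $C^l(\hat g)$ are then
scale-invariant. They allow perturbations whose supports approach the singular set, unlike those in Theorem~\ref{closure}.

\begin{thm}
Let $(M,g)$ satisfy i) and $0<Y_\ell<Y_n$, and let $l\ge2$. Among the compactly supported perturbations of $\hat g$, those with
$Y<Y_\ell$ form an open and dense set for the norm $C^l(\hat g)$. In particular, on an ACM space with $Y_\ell<Y_n$ the generic
such conformal class has a Yamabe minimizer.
\end{thm}
\begin{proof}
Openness is clear, since $Y$ is an infimum over compactly supported functions. All the perturbations have bounded geometry and define
equivalent norms. So for density it suffices to approximate $\hat g$ itself, assuming $Y=Y_\ell$. We compute with $\hat g$.

Let $u\in C_c^\infty(\Omega)$ satisfy $\|u\|_p=1$ and $E(u)\le\frac12(Y_\ell+Y_n)$. Aubin's inequality holds uniformly on a manifold of
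bounded geometry \cite{Au2}, and $\scal_{\hat g}$ is bounded. Hence $\|u\|_2\ge c$ and $\|u\|_{W^{1,2}}\le C\|u\|_2$, with constants
independent of $u$. Cover $\Omega$ by finitely many families of balls $\mathcal U_i'$ of a fixed small radius, such that within each family
the doubled balls $\mathcal U_i$ are disjoint. For one of these families,
\[
\sum_i\int_{\mathcal U_i'}u^2\ge c\|u\|^2_{W^{1,2}}\ge c' .
\]
Apply Lemma~\ref{wiggle} in each $\mathcal U_i$ of this family which meets $\supp u$, choosing in each the sign of $s$ which gives the lower
energy. If $j$ is large and then $s$ is small, both independently of $u$, this lowers $E(u)$ by at least $c''s^2$ and preserves
$\|u\|_p$. The perturbation has norm $O(s)$ in $C^l(\hat g)$. It remains to choose $u$ with $E(u)<Y_\ell+c''s^2$.
\end{proof}

\section{Failure of rigidity}
Our final goal is to show that the new case of Theorem~\ref{main} does occur, on spaces of quite general topology. We consider two
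families.
\begin{itemize}
\item[A)] $X$ is a compact connected manifold of dimension $n\ge3$ with nonempty connected boundary $Z$. It carries a metric of
positive scalar curvature which is a product near $Z$, and $M$ is $X$ with a cone attached along $Z$. By \cite{GL}, $X$ may be the complement of
a ball in any closed connected manifold of positive scalar curvature.
\item[B)] $M$ is the one-point compactification of the line bundle $\mathcal O(-N)\to\CP^{m-1}$, where $n=2m\ge4$ and $N$ is
sufficiently large. This is an orbifold with one singular point, modelled on $\mathbb C^m/\mathbb Z_N$.
\end{itemize}

\begin{thm}\label{examples}
Each of these spaces carries a smooth path of metrics $g_\tau$, $0\le\tau\le1$, with $Y(M,[g_\tau])=Y_\ell$ for all $\tau$, such that:
\begin{itemize}
\item[a)] $Q_{g_1}$ has a minimizer;
\item[b)] for $\tau<1$ close to $1$, $Q_{g_\tau}$ has a positive critical point but no minimizer.
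\end{itemize}
The metrics coincide near the singular point, which is conical, and in case B) they are flat there. Each $(M,g_\tau)$ is an ACM
space, and the solutions are bounded between positive constants.
\end{thm}

Since $\Omega$ has only one end, none of these spaces is conformal to a cylinder. We first show that any metric with $\beta<0$ can be
deformed to an example, and then construct one such metric on each space.

\subsection{Crossing the threshold}
The next result holds for arbitrary singularities.

\begin{prop}\label{cross}
Let $(M,g)$ satisfy i), ii), $Y_\ell<Y_n$ and $\beta(g)<0$, and let $x\in\Omega$. There is a smooth path of perturbations $g_\tau$,
$0\le\tau\le1$, supported in an arbitrarily small ball about $x$, such that $g_0=g$, $\beta(g_\tau)<0$ for $\tau<1$, and
$\mass(g_1)<\beta(g_1)=0$.
\end{prop}
\begin{proof}
We claim that if $\rho$ is small, then $\mass(g')<0$ for \emph{every} perturbation $g'$ supported in $B(x,\rho)$ with $dV_{g'}=dV_g$ and
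$Y(M,[g'])=Y_\ell$. By Lemma~\ref{massbasic} we need only consider singular points.

Fix $R$ with $B(x,2R)\Subset\Omega$. Let $f\ge0$ be supported outside this ball, and let $v=G'f$, where $G'$ is the Green operator of
$g'$. Apply \eqref{cacc} for $g'$, with a cutoff supported in $B(x,2R)$ and equal to $1$ on $B(x,R)$. This gives
\[
\|v\|_{L^p(B(x,R))}\le C\|v\|_1,
\]
with $C$ independent of $\rho$ and $g'$. Let $\eta$ be a logarithmic cutoff function which vanishes on $B(x,2\rho)$ and equals $1$ outside
$B(x,\sqrt\rho)$, so that $\|d\eta\|_n\to0$ as $\rho\to0$. Then, uniformly in $f$ and $g'$,
\[
\int|d\eta|^2v^2=o(\|v\|_1^2),\qquad \|\eta v\|_1=(1-o(1))\|v\|_1 .
\]
Since $g'=g$ on $\supp\eta$, \eqref{prod} gives $E_g(\eta v)=\langle f,v\rangle+\int|d\eta|^2v^2$. Therefore, as in \eqref{square},
\begin{align*}
\langle G'f,f\rangle&=2\langle f,\eta v\rangle-E_g(\eta v)+o(\|v\|_1^2)\\
&\le Y_\ell^{-1}\|f\|_q^2+\big(\beta(g)+o(1)\big)\|v\|_1^2 .
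\end{align*}
This proves the claim.

By \cite{Au1}, every closed manifold of dimension at least three has a metric of negative scalar curvature. Take such a metric on
$S^n$. Cutting off the constant function near a point gives a function of negative energy supported in a disc. Transplanting this
disc into $B(x,\rho)$, we obtain a perturbation of $g$ with negative Yamabe invariant. Join $g$ to it linearly, and normalize the volume
forms conformally. Along this path the set $\{\beta>0\}$ is open, and so is $\{\beta<0\}$, by Theorem~\ref{closure} a). Hence there is a first
parameter at which $\beta=0$. There $Y=Y_\ell$, so $\mass<0$ by the claim. Stop the path at this point and reparametrize it.
\end{proof}

By Theorems~\ref{main} and \ref{closure} b), such a path has properties a) and b) of Theorem~\ref{examples}. So it suffices to find on each
space a metric with $Y_\ell<Y_n$ and $\beta<0$. We use the following criterion, in the notation of Remark~\ref{potential}.

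\begin{lem}\label{margin}
Suppose that $M$ has one singular point, which is conical. If $Y_W=Y_\ell>0$ for some nonzero $W\ge0$ in $C_c^\infty(\Omega)$, then $\beta<0$.
\end{lem}
\begin{proof}
We have $D(u)\ge\int Wu^2$. So $Y=Y_\ell$, and there is no minimizer, since a minimizer would be positive. By \S2.1, $GW$ and $h$ are bounded
between positive constants on $M$. Thus for $f\ge0$ and $v=Gf$,
\[
D(v)\ge c\Big(\int Wv\Big)^2=c\Big(\int f\,GW\Big)^2\ge c'\|v\|_1^2 .
\]
By \eqref{square}, $\mass<0$. Theorem~\ref{main} now shows that $\beta<0$.
\end{proof}

The condition $Y_W=Y_\ell$ is conformally invariant if $W$ is rescaled accordingly, so we may verify it for a metric with a cylindrical end
$[0,\infty)\times Z$. If it fails and $Y_W>0$, Remark~\ref{potential} gives a positive minimizer, and we exclude this by the Pohozaev identity.
If $u>0$ has finite energy and solves $-u_{tt}+P_ku=\lambda u^{p-1}$ on the end, then the integral
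\begin{equation}\label{poh}
\int_{\{t\}\times Z}\Big(u_t^2-uP_ku+\frac{2\lambda}p\,u^p\Big)
\end{equation}
has zero derivative in $t$ and is integrable in $t$. Hence it vanishes.

\subsection{Conic singularities}
Consider case A). Let $k_0$ be the given metric on $Z$, and write $\lambda(k)$ for the lowest eigenvalue of $P_k$, so that $\lambda(k_0)>0$.
There is a metric on $Z$ with $\lambda(k)<0$. If $n\ge4$ this follows from \cite{Au1}. If $n=3$, the quadratic form of $P_k$ for
$k=e^{2w}k_0$ is
\[
\int\big(|du|^2+\tfrac18(\scal_{k_0}-2\Delta w)u^2\big)\,dV_{k_0},
\]
and it suffices to make $\Delta w$ large on a disc. Stopping a linear path at the first zero of $\lambda$, we obtain metrics $k_s$, $0\le s\le1$, with
$\lambda(k_s)>0$ for $s<1$ and $\lambda(k_1)=0$.

We interpolate slowly, as in \cite{GL}. Let $\sigma$ be a smooth increasing bijection of $[0,1]$ whose derivatives all vanish at the
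endpoints. Attach to $X$ the neck $[-T,0]\times Z$ with metric $dt^2+k_{s\sigma(1+t/T)}$, and call the result $X_T$. Then attach the end
$[0,\infty)\times Z$ with metric $dt^2+k_s$. This defines a smooth family of complete metrics $\tilde g_s$ on $\Omega$.

Let $s=1$ and $\xi=1+t/T$. The scalar curvature of the neck differs from that of its slices by $O(T^{-2})$. So the energy of $u$ on the neck is at least
\[
\frac1T\int_0^1\!\!\int_Z\Big(u_\xi^2+\big(T^2\lambda(k_{\sigma(\xi)})-C\big)u^2\Big)\,dV_{k_{\sigma(\xi)}}\,d\xi .
\]
For every $\e>0$ there is $\e'>0$ with $\int_0^1u^2\le\e\int_0^1u_\xi^2+C\int_0^{1-\e'}u^2$ for functions of $\xi$. Moreover $\lambda(k_{\sigma(\xi)})$ is
bounded below by a positive constant on $[0,1-\e']$. Hence, for a large fixed $T$, the energy on the neck is at least $c\int u^2$. The same holds on $X$, where the
scalar curvature is positive. Thus we may fix a small nonzero $W\ge0$, supported in the interior of $X$, such that
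\begin{equation}\label{neumann}
\int_{X_T}\big(|du|^2+(c_n\scal_{\tilde g_s}-W)u^2\big)\ge c\|u\|^2_{W^{1,2}(X_T)}
\end{equation}
for $s=1$, and hence for all $s$ close to $1$. No boundary condition is imposed here.

For $s<1$ close to $1$, it follows that $E_W$ is coercive on $W^{1,2}(\Omega)$, so $Y_W>0$. Testing with the ground state of $P_{k_s}$ times a bump function of
length $\lambda(k_s)^{-1/2}$ shows that $Y_\ell\to0$ as $s\to1$. In particular $Y_\ell<Y_n$.

We claim that $Y_W=Y_\ell$ for $s$ close to $1$. Otherwise, along a sequence $s\to1$, there are $u_s>0$ with $\|u_s\|_p=1$ and
\[
(L-W)u_s=Y_Wu_s^{p-1},\qquad Y_W\to0 .
\]
The potentials $Y_Wu_s^{p-2}$ tend to zero in $L^{n/2}$. By the Brezis--Kato argument \cite{BK}, the $u_s$ are locally uniformly bounded, so these
potentials tend to zero locally uniformly. Fix $x_0\in\Omega$. By the Harnack inequality and elliptic estimates, a subsequence of $u_s/u_s(x_0)$ converges in
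$C^2_{\rm loc}$ to a function $v>0$ with $(L_{\tilde g_1}-W)v=0$. By \eqref{poh}, $\int_Z(v_t^2-vP_{k_1}v)=0$ on each slice of the end.

Expand $v=\sum v_i(t)\varphi_i$ in orthonormal eigenfunctions of $P_{k_1}$, with eigenvalues $0=\nu_0^2<\nu_1^2\le\cdots$ and $\varphi_0>0$. Then
$v_0=a+bt$. Since $v>0$, we have $|v_i|\le C_iv_0$, so $v_i=a_ie^{-\nu_it}$ for $i\ge1$. The Pohozaev identity reduces to $b^2=0$. Integrating by parts, the left side of
\eqref{neumann} for $u=v$ and $s=1$ equals
\[
\int_{\{0\}\times Z}vv_t=-\sum_{i\ge1}\nu_ia_i^2\le0 .
\]
This contradiction proves the claim.

For such an $s<1$, change $\tilde g_s$ conformally on the end to the form \eqref{cone}. The resulting metric is quasi-isometric to a conic one and has bounded scalar curvature,
so it defines an ACM space. By Lemma~\ref{margin} it has $\beta<0$. This proves Theorem~\ref{examples} in case A).

\subsection{Orbifolds}
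Consider case B). The bundles $\mathcal O(-N)$ are suggested by LeBrun's metrics of negative mass \cite{L}, but we use simpler metrics. Write the round
metric of $S^{n-1}/\mathbb Z_N$ as $g_{FS}+\vartheta^2$, where $\vartheta$ has period $2\pi/N$ on the Hopf fibres. Fix a smooth concave function
$b_0:[-s_0,\infty)\to[0,1]$ with $b_0(s)=\sin(s+s_0)$ near $-s_0$ and $b_0=1$ for $s\ge0$. Put $b(t)=b_0(Nt)$ and
\[
\tilde g_N=dt^2+g_{FS}+b(t)^2\vartheta^2,\qquad t>-s_0/N .
\]
This extends to a smooth metric on $\Omega=\mathcal O(-N)$. Its end $\{t\ge0\}$ is a round cylinder, and is conformal to a punctured ball in
$\mathbb C^m/\mathbb Z_N$. Radial test functions give $Y_\ell\le N^{-2/n}Y_n$. The scalar curvature is
\[
4m(m-1)-2(m-1)b^2-2b''/b .
\]
Let $W=-c_nb''/b\ge0$ and $\nu=\frac{n-2}2$. Then $W\in C_c^\infty(\Omega)$ and $c_n\scal_{\tilde g_N}-W\ge\nu^2+W$, so $Y_W>0$. The metrics $N^2\tilde g_N$ have
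uniformly bounded geometry, and therefore
\begin{equation}\label{unif}
\|w\|_p^2\le C\int(|dw|^2+N^2w^2).
\end{equation}
Here and below the constants are independent of $N$.

We claim that $Y_W=Y_\ell$ for large $N$. Otherwise, along a sequence $N\to\infty$, there are positive normalized minimizers $u$ for $Y_W\le N^{-2/n}Y_n$.

First we show that $u$ is invariant under the circle action. Let $\bar u$ be a rotation of $u$, and $w=\bar u-u$. The function $w$ has mean zero on every
orbit, and the orbits have length at most $2\pi/N$. Hence $N^2\int w^2\le\int|dw|^2$, and by \eqref{unif},
\[
c\|w\|_p^2\le E_W(w)=Y_W\int(\bar u^{p-1}-u^{p-1})w\le2(p-1)Y_W\|w\|_p^2 .
\]
So $w=0$ for large $N$.

Regard invariant functions as functions of $t$ and of a point of $\CP^{m-1}$. Use the measure $d\mu=b\,dt\,dV_{FS}$, which corresponds to $\frac N{2\pi}dV$, and put
$\mathcal E=\frac N{2\pi}E_W$. The function $U=Y_W^{1/(p-2)}u$ satisfies
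\[
(L-W)U=U^{p-1},\qquad \int U^p\,d\mu=\frac N{2\pi}Y_W^{n/2}\le C .
\]
Since $-b_0''=b_0$ near $-s_0$, there is a one-dimensional inequality
\[
\int_{-s_0}^1b_0f^2+f(0)^2\le C\int_{-s_0}^1\big(b_0f'^2-b_0''f^2\big).
\]
After rescaling, it gives for invariant $w$
\begin{equation}\label{stiff}
N^2\int_{t\le1/N}w^2\,d\mu+N\int_{t=0}w^2\,dV_{FS}\le C\,\mathcal E(w).
\end{equation}
Applying \eqref{unif} to $w$ cut off between $t=0$ and $t=1/N$, we deduce that
$\|w\|^2_{L^p(\{t\le0\},\mu)}\le CN^{-2/n}\mathcal E(w)$. The half-cylinder $[0,\infty)\times\CP^{m-1}$ has dimension $n-1$, so $p$ is subcritical there. By the
Sobolev and H\"older inequalities, $\|w\|^2_{L^p(\{0\le t\le2\e\},\mu)}\le C\e^\gamma\mathcal E(w)$ for some $\gamma>0$.

Thus we may fix $\e>0$ such that, for large $N$, $\int U^{p-2}w^2\,d\mu\le\frac12\mathcal E(w)$ for all invariant $w$ supported in $\{t\le2\e\}$. Let $\zeta(t)$ equal $1$ for $t\le\e$ and $0$
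for $t\ge2\e$. By \eqref{prod},
\begin{equation}\label{last}
\mathcal E(\zeta U)\le2\int\zeta'^2U^2\,d\mu\le C\sup_{\e\le t\le2\e}U^2 .
\end{equation}

On $\{t>0\}$ the potential $U^{p-2}$ is bounded in $L^{n/2}(\mu)$, and $n/2>(n-1)/2$. So $U$ is locally uniformly bounded there and satisfies a uniform Harnack
inequality. Fix $x_0$ with $t(x_0)>0$. A subsequence of $U/U(x_0)$ converges in $C^2_{\rm loc}(\{t>0\})$ to a positive solution of
\[
-v_{tt}-\Delta_{FS}v+\nu^2v=\lambda v^{p-1}
\]
for some $\lambda\ge0$, and the integral \eqref{poh} vanishes for $v$. By \eqref{last} and \eqref{stiff}, $v\in W^{1,2}(\{0<t<\e\})$ and its trace on $\{t=0\}$ is zero. The
equation is subcritical, so $v$ is $C^1$ up to $t=0$, and $v_t>0$ there by Hopf's lemma. But letting $t\to0$ in \eqref{poh} gives $\int_{t=0}v_t^2=0$. This contradiction
proves the claim.

Multiplying $\tilde g_N$ by $e^{-2t}$ far out on the end gives an orbifold metric which is flat near the singular point. By Lemma~\ref{margin} it has $\beta<0$. This completes the
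proof of Theorem~\ref{examples}. \qed

\end{document}
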